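\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\mathbf d}
\newcommand{\sd}{\mathbin{\triangle}}
\let\a=\alpha \let\b=\beta \let\d=\delta \let\e=\varepsilon
\let\l=\lambda \let\s=\sigma \let\z=\zeta \let\L=\Lambda

\title{What is the shape of Branching Internal DLA in the plane?}
\author{Claude}
\date{Autonomous unpublished manuscript}

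\begin{document}

\begin{abstract}
Branching Internal DLA is a growth model driven by critical branching random walks. Asselah, Silvestri and Taggi showed that it has a spherical limit shape in dimension three and higher, but not in the plane. They asked whether another deterministic shape arises on $\bbZ^2$, and whether the rescaled planar model is described by a Markov process in the continuum. We answer both questions. For every critical offspring law with finite positive variance, the rescaled clusters converge to a self-similar, rotation invariant Markov process of random compact sets. This process is built from exit measures of super-Brownian motion, and it depends on the offspring law only through the variance. We deduce that there is no limit shape of any kind. The proof rests on a local form of the water level coupling of Levine and Silvestri.
\end{abstract}

\maketitle
\tableofcontents

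\section{Introduction}\label{sec:intro}

Internal Diffusion-Limited Aggregation (IDLA) grows a subset of $\bbZ^d$ by sending random walks from the origin, each of which settles at the first empty site it finds \cite{MD,DF}. Large clusters are close to Euclidean balls \cite{LBG}, with errors that are at most logarithmic \cite{AG,JLS}. With several sources the scaling limit is still deterministic \cite{LP}.

Asselah, Silvestri and Taggi \cite{AST} recently introduced a version of the model in which the particles branch. Fix a probability law $\nu$ on $\{0,1,2,\dots\}$ with
\begin{equation}\label{eq:nu}
\text{mean } 1 \qquad\text{and}\qquad \text{variance } \s^2\in(0,\infty).
\end{equation}
A \emph{configuration} $\eta$ assigns a number of particles to each site, with finite total $|\eta|$. We identify a finite set of sites with the configuration having one particle on each of them. To \emph{topple} a site $x$ is to remove one particle from $x$ and to add a $\nu$-distributed number of children, each placed independently at a uniform neighbour of $x$. The toppling is \emph{legal} if $x$ holds at least two particles. Legal topplings lead almost surely to a configuration with at most one particle per site, that is to a set $\cS(\eta)$, whose law does not depend on their order (cf.\ Section~\ref{sec:abelian}). \emph{Branching IDLA} is the Markov chain
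\[
A(0)=\emptyset,\qquad A(n+1)=\cS\big(A(n)+\d_0\big),
\]
where $\d_0$ is a single particle at the origin.

Assuming that $\nu$ has an exponential moment, it is proved in \cite{AST} that the spherical shape theorem holds for $d\geq3$. It is also proved there that for $d=2$, almost surely, the cluster is infinitely often far from every disc centred at the origin. A count of topplings suggests why the plane is special. Each of $n$ particles needs about $n^{2/d}$ steps to cross the cluster, so branching changes the number of particles by about $n^{1/2+1/d}$. This is of order $n$ exactly when $d=2$.

The planar result of \cite{AST} leaves room for a limit shape other than the disc, and it says nothing about convergence in law. The following two questions are posed in \cite[Section 1.3.1]{AST}.

\smallskip
\begin{center}
\emph{Can every deterministic limit shape be ruled out on $\bbZ^2$?}

\emph{Is the rescaled planar model described by a Markov process in the continuum?}
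\end{center}
\smallskip

We show that the answer to both is yes. From now on $d=2$, and we assume only \eqref{eq:nu}.

Let $\l$ denote area. Let $\cX$ be the space of measurable subsets of $\bbR^2$ of finite area, modulo null sets, with the complete separable metric $\l(A\sd A')$. For a finite set $B\subset\bbZ^2$ and a real number $N>0$, put
\[
[B]_N:=\bigcup_{x\in B}\frac1N\Big(x+\big[-\tfrac12,\tfrac12\big]^2\Big),
\qquad
A_N(t):=\big[A(\lfloor tN^2\rfloor)\big]_N .
\]

\begin{Theorem}[The scaling limit]\label{th:limit}
As $N\to\infty$, the process $(A_N(t))_{t\geq0}$ converges in law in the Skorokhod space $D([0,\infty),\cX)$ to an increasing Markov process $(\cA(t))_{t\geq0}$. The law of $\cA$ depends on $\nu$ only through $\s^2$. It is invariant under rotations and reflections fixing the origin, and for every $c>0$
\[
(\cA(ct))_{t\geq0}\stackrel{(d)}{=}(\sqrt c\,\cA(t))_{t\geq0}.
\]
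\end{Theorem}

The transitions of $\cA$ can be described without reference to the lattice. We need one standard object, for which we refer to \cite{Dynkin} and \cite[Chapter V]{LeGall}. Let $V$ be a \emph{polygon}, by which we mean a finite union of closed squares of some square grid. Let $\mathsf B$ be planar Brownian motion with generator $\frac14\nabla^2$, and let $\tau$ be its exit time from the interior of $V$. For each bounded continuous $f\geq0$ on $\bbR^2$ the equation
\begin{equation}\label{eq:dynkin}
v(y)=\bbE_y\Big[f(\mathsf B_\tau)-\frac{\s^2}{2}\int_0^\tau v(\mathsf B_s)^2\,\dd s\Big],\qquad y\in\bbR^2,
\end{equation}
has a unique bounded nonnegative solution $v_f$. It is continuous, because all boundary points of a polygon are regular. For each finite measure $\xi$ there is a random finite measure $X_V(\xi)$, the \emph{exit measure of super-Brownian motion}, whose law is determined by
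\[
\bbE\exp\big(-X_V(\xi)(f)\big)=\exp\big(-\xi(v_f)\big).
\]
Mass starting outside the interior of $V$ does not move.

Fix an integer $k\geq6$. For $0\leq j\leq k^2$ let $\e_j:=2^{-k(j+1)}$, and call \emph{$j$-squares} the closed squares of the grid $\e_j\bbZ^2$ contained in the box $[-k,k]^2$. To a $j$-square $Q$ with centre $y_Q$ we attach the cutoff function
\[
\chi_Q(y):=\min\big\{1,\,(2-\|y-y_Q\|/\e_j)_+\big\},
\]
which equals $1$ on $Q$.

\begin{Definition}[Flooding algorithm]\label{def:algo}
Let $A\in\cX$ and $t\geq0$, and let $V_0$ be the union of the $0$-squares more than half of whose area lies in $A$. The state of the algorithm consists of a level $j$, a flooded polygon $V$ and a measure $\xi$ of active mass. Start from $j=1$, $V=V_0$ and $\xi=X_{V_0}(t\d_0)$, and repeat the following step with fresh randomness.

Draw $\Theta$ uniformly from $[k,2k]$. Say that a $j$-square $Q\not\subseteq V$ is \emph{ready} if $\xi(\chi_Q)>\Theta\,\l(Q)$.
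\begin{itemize}
\item[(i)] If no square is ready, increase $j$ by one.
\item[(ii)] Otherwise let $Q$ be the first ready square in a fixed order, and put $\rho:=\l(Q)\chi_Q/\xi(\chi_Q)$. Replace $V$ by $V\cup Q$, and $\xi$ by $X_{V\cup Q}\big((1-\rho)\xi\big)$.
\end{itemize}
The algorithm stops when $j$ exceeds $k^2$. The final polygon is denoted by $\Phi_k(A,t)$.
\end{Definition}

Thus a square is flooded once the active mass next to it is much larger than its area. An amount of that mass equal to its area is used up, and the rest moves on. The number of steps is bounded by a constant depending only on $k$.

\begin{Theorem}[The continuum dynamics]\label{th:kernel}
For all $A\in\cX$ and $t\geq0$, the law of $\Phi_k(A,t)$ converges as $k\to\infty$ to a probability measure $K_t(A,\cdot)$ on $\cX$, which depends continuously on $A$. If $B_N\subset\bbZ^2$ are finite sets with $[B_N]_N\to A$, and $n_N/N^2\to t$, then
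\begin{equation}\label{eq:kernel}
\big[\cS(B_N+n_N\d_0)\big]_N\longrightarrow K_t(A,\cdot)\qquad\text{in law}.
\end{equation}
The kernels $(K_t)_{t\geq0}$ form the transition semigroup of $\cA$.
\end{Theorem}

The metric of $\cX$ does not see long thin arms. Our next result shows that there are none. Let $\Gamma(t)$ be the support of Lebesgue measure restricted to $\cA(t)$.

\begin{Theorem}[Hausdorff convergence]\label{th:hausdorff}
Fix $t>0$. Almost surely $\Gamma(t)$ is a compact connected set of positive area which contains the origin, and $\l(\Gamma(t)\sd\cA(t))=0$. Moreover, $A_N(t)$ converges in law to $\Gamma(t)$ jointly in $\cX$ and in the Hausdorff metric.
\end{Theorem}

Finally, we rule out a limit shape. We normalise the clusters to have unit area, so that their random size plays no role.

\begin{Theorem}[No limit shape]\label{th:noshape}
With positive probability, $\Gamma(1)$ is not invariant under rotations. Almost surely, every set in the support of the law of $\cA(1)$ is a limit point in $\cX$ of the sequence $[A(n)]_{\sqrt n}$. The clusters of unit area
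\[
[A(n)]_{\sqrt{|A(n)|}},\qquad n\geq1,
\]
almost surely do not converge in $\cX$, and they do not converge in probability to any deterministic set.
\end{Theorem}

\subsection{Outline of the proofs}
The main task is to prove \eqref{eq:kernel}. Branching random walks converge to super-Brownian motion as long as they stay in a filled region. However, the filled region is itself produced by the walks, one site at a time, and the noise is of leading order at all scales. We therefore compare Branching IDLA with a lattice copy of the flooding algorithm, which fills a whole square at once.

\subsubsection{Moving particles under water}
To fill a square at once we must take nearby particles and move them by hand to its sites. We control the effect of this with the \emph{water level coupling} that Levine and Silvestri \cite{LS} introduced to show that IDLA on a cylinder forgets its initial profile. Their idea is to hold back the particles in which two systems differ, and to let the common particles, the water, settle first. The Abelian property allows this. The held particles are then released in pairs deep inside the flooded region, where they have room to meet.

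We use this idea locally, with two changes. The water is the surplus of active particles next to the square, which is why a square has to wait until it is ready. And the error is measured by the expected number of particles that fail to couple. This quantity cannot grow under later topplings, so the errors made at different squares simply add up. Each square costs a small fraction of its area (cf.\ Proposition~\ref{pr:water}), and the total error is small however many squares are used.

\subsubsection{Little mass is left over}
At the end of a level, active mass sits only in squares touching the flooded region, and each of them holds at most $2k$ times its area. Up to a small error, the active mass is then at most $16k$ times the area flooded during that level. The expected area flooded over all $k^2$ levels is at most $t$, so the expected mass left at the end is $O(t/k)$. In particular, we need no information on the regularity of the boundary of the cluster.

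\subsubsection{The limit is not round}
Rotation invariance in law holds because the grid of the algorithm may be tilted with respect to $\bbZ^2$. If $\Gamma(t)$ were itself invariant under rotations, staying in a half-plane tangent to the unit disc would be the same as staying in the disc. For large $t$ we show that the first event is much more likely than the second.

\subsection{Organization of the paper}
Section~\ref{sec:abelian} contains the Abelian property and the contraction estimate that follows from it. In Section~\ref{sec:prelim} we state three facts on branching random walks, two of which are proved in the appendices. The water level coupling is carried out in Section~\ref{sec:water}, and it is applied to the flooding algorithm in Section~\ref{sec:algo}. Theorems~\ref{th:limit} and~\ref{th:kernel} are proved in Section~\ref{sec:limit}, Theorem~\ref{th:hausdorff} in Section~\ref{sec:thin}, and Theorem~\ref{th:noshape} in Section~\ref{sec:noshape}.

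\section{The Abelian property}\label{sec:abelian}

By a \emph{legal procedure} we mean a sequence of legal topplings in which the next site, and the decision to stop, may depend on the whole past and on additional randomness. We require that each toppling has its prescribed law given that past. For example, to \emph{stabilise in} $D\subseteq\bbZ^2$ is to topple sites of $D$ until each holds at most one particle, leaving the particles outside $D$ frozen. Note that a legal toppling never empties a site.

The next result goes back to \cite{DF} for IDLA, and it is proved in \cite{AST} for the present model. We recall the argument to make clear that no exponential moment is needed.

\begin{Proposition}[Abelian property]\label{pr:abelian}
Every legal procedure started from a configuration $\eta$ ends after finitely many topplings, almost surely. If it ends at $\z$, and $\z$ is then stabilised with fresh randomness, the resulting set has a law which does not depend on the procedure. This is the law of $\cS(\eta)$.
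\end{Proposition}

\begin{proof}
The number of particles stays nonnegative, and it changes by independent, identically distributed, centred and nondegenerate increments. Hence there are finitely many topplings.

Attach to each site an independent list of i.i.d.\ toppling outcomes. Any legal procedure can be realised by reading these lists in order, and the unread entries remain i.i.d. Consider two legal sequences using the same lists, the first of which ends with at most one particle per site. Suppose that the second is about to topple some site $x$ more often than the first, and that this has not yet happened anywhere. At this moment $x$ has toppled as often as in the first sequence, and it has received no more particles. So $x$ holds at most one particle, a contradiction. It follows that all maximal legal sequences topple each site equally often, and so they end at the same set.
\end{proof}

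For two configurations $\eta,\eta'$, which may be random, define
\[
\cW(\eta,\eta'):=\inf\bbE\,\big|\cS(\eta)\sd\cS(\eta')\big|,
\]
where the infimum is over all couplings of the two laws. This is a Kantorovich distance, so it satisfies the triangle inequality. It can be bounded by realising $\eta,\eta'$ jointly, conditioning on them and averaging. By Proposition~\ref{pr:abelian}, it is not affected by running a legal procedure on either argument.

A \emph{free} branching random walk (BRW) is one in which every particle is toppled, whether or not it is alone. Its \emph{range} is the set of sites it visits.

\begin{Lemma}\label{le:contraction}
Let $\eta,\eta',\a$ be configurations and let $W\subset\bbZ^2$ be finite.
\begin{itemize}
\item[(i)] The set $\cS(\eta+\a)$ has the law of $\cS(\cS(\eta)+\a)$.
\item[(ii)] We have $W\subseteq\cS(W+\a)$ and $\bbE|\cS(W+\a)\setminus W|\leq|\a|$.
\item[(iii)] We have $\cW(\eta,\eta')\leq\sum_x|\eta(x)-\eta'(x)|$.
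\item[(iv)] The set $\cS(W+\a)\setminus W$ can be realised inside the union of the ranges of independent free BRWs started from the particles of $\a$.
\end{itemize}
\end{Lemma}

\begin{proof}
Topplings which are legal for $\eta$ are legal for $\eta+\a$, and this gives (i). Occupied sites stay occupied, and the number of particles is a nonnegative martingale, so (ii) follows from Fatou's lemma. By (i) and (ii) we have $\cW(\eta,\eta+\a)\leq|\a|$, and (iii) follows by comparing $\eta$ and $\eta'$ with their minimum.

For (iv), declare the particles of $W$ settled, give each particle of $\a$ its own free BRW, and examine the individuals one at a time, parents before children. An individual at a site with no settled particle settles, and its descendants are discarded. Any other individual is toppled. This is a legal procedure ending with at most one particle per site.
\end{proof}

Part (iii) is an instance of the principle of Crandall and Tartar \cite{CT} that monotone maps which do not create mass are contractions in $L^1$.

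\section{Preliminaries}\label{sec:prelim}

Constants $c,C$ depend only on $\nu$ and may change from line to line. For $y\in\bbR^2$ we write $\mathbb D(y,r)$ for the open disc of radius $r$ about $y$, and $B(y,r):=\mathbb D(y,r)\cap\bbZ^2$. We let $P$ be the transition operator of simple random walk. For $s\in[0,1]$ define
\begin{equation}\label{eq:psi}
g(s):=1-\sum_{i\geq0}\nu(i)(1-s)^i,\qquad\psi(s):=s-g(s).
\end{equation}
By \eqref{eq:nu}, both functions are increasing, $\psi>0$ on $(0,1]$, and $\psi(s)\sim\s^2s^2/2$ as $s\to0$.

\subsection{How far a branching walk travels}
For $\ell\in\bbZ$ let $p(\ell)$ be the probability that a free BRW from the origin visits the half-plane $\{x_1\geq\ell\}$.

\begin{Lemma}\label{le:arm}
We have $\limsup_{\ell\to\infty}\ell^2p(\ell)\leq3/\s^2$. In particular, for all $r>0$ a free BRW reaches distance $r$ from its starting point with probability at most $C/r^2$.
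\end{Lemma}

Under stronger moment assumptions the exact asymptotics of $p$ are known \cite{LShao}. We prove the bound under \eqref{eq:nu} in Appendix~\ref{app:arm}.

\subsection{A large pile of particles covers its surroundings}
The next lemma adapts the Green function argument of \cite{LBG}. A related covering estimate for $d\geq3$ appears in \cite{AST}.

\begin{Lemma}\label{le:cover}
There is a constant $s_0\geq1$ such that the following holds for all $s\geq s_0$, $\L>0$ and $z\in\bbZ^2$. If $\z$ has at least $\L s^2$ particles in $B(z,s)$, then
\[
\bbP\big(z\notin\cS(\z)\big)\leq C/\L .
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{le:contraction}(i)--(ii) we may discard the particles outside $B(z,s)$. Let $m\geq\L s^2$ be the number that remain. Put $D:=B(z,2s)$, and let $G$ be the Green function of simple random walk killed outside $D$. The standard estimates for the Green function of a disc \cite[Section 6.3]{LL} give, for $s\geq s_0$,
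\begin{equation}\label{eq:green}
G(y,z)\geq c\quad\text{for }y\in B(z,s),\qquad
G(x,y)\leq C\log\frac{8s}{1+\|x-y\|}\quad\text{for }x,y\in D.
\end{equation}
Stabilise in $D$. Let $\z_i$ be the configuration after $i$ topplings, and let $u_i(y)$ be the number of these topplings made at $y$. For $y\in D$ the process
\[
M_i^y:=u_i(y)+\sum_x\z_i(x)G(x,y)
\]
is a nonnegative martingale, since the mean number of children is $1$ and $PG(\cdot,y)=G(\cdot,y)-\d_y$ on $D$. Hence $\bbE u_\infty(y)\leq\sum_x\z(x)G(x,y)$.

Let $h(y)$ be the maximum of $G(\cdot,z)$ over the neighbours of $y$. A toppling at $y$ changes $M^z$ by an amount of conditional variance at most $(1+\s^2)h(y)^2$. Therefore
\[
\bbE(M^z_\infty-M^z_0)^2\leq C\sum_x\z(x)\sum_{y\in D}G(x,y)h(y)^2\leq Cms^2,
\]
where we used \eqref{eq:green}, H\"older's inequality and the local integrability of $|\log\|y\||^3$.

Now $M_0^z\geq cm$. If $z\notin\cS(\z)$, then $z$ has never been occupied, so $u_\infty(z)=0$ and $M_\infty^z\leq\sum_{x\in D}G(x,z)\leq Cs^2$. When $\L$ exceeds a suitable constant, this is at most $cm/2$, and Chebyshev's inequality bounds the probability by $Cs^2/m\leq C/\L$. For smaller $\L$ the claim holds after increasing $C$.
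\end{proof}

\subsection{Exit measures}
For a configuration $\eta$ and a polygon $V$ set
\[
\langle\eta\rangle_N:=N^{-2}\sum_x\eta(x)\d_{x/N},\qquad
V^N:=\{x\in\bbZ^2:\ x/N\text{ is in the interior of }V\}.
\]
Let $X_V^N(\eta)$ be the configuration obtained by running independent free BRWs from the particles of $\eta$, freezing each individual as soon as it is outside $V^N$. The expected number of frozen descendants of one particle equals the probability that a simple random walk ever leaves $V^N$, so
\begin{equation}\label{eq:mean}
\bbE|X_V^N(\eta)|=|\eta|.
\end{equation}
If every site of $V^N$ carries an additional particle, all these topplings are legal. Thus $V^N+X_V^N(\eta)$ is obtained from $V^N+\eta$ by a legal procedure.

\begin{Lemma}\label{le:exit}
Let $V$ be a polygon, of any orientation. Suppose that the measures $\langle\eta_N\rangle_N$ are supported in a fixed compact set and converge weakly to $\xi$. Then $\langle X_V^N(\eta_N)\rangle_N$ converges in law to $X_V(\xi)$.
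\end{Lemma}

This is a form of the classical approximation of super-Brownian motion by branching particles. A proof is given in Appendix~\ref{app:exit}.

\section{The water level coupling}\label{sec:water}

We now show that particles can be rearranged at little cost in a place where there are many other particles.

\begin{Proposition}\label{pr:water}
Let $y\in\bbR^2$, $s\geq s_0$ and $\L\geq1$. Suppose that $\z$ has at least $\L s^2$ particles in $B(y,s)$. If $\a$ and $\a'$ are supported in $B(y,s)$ and $|\a|=|\a'|=m$, then
\[
\cW(\z+\a,\z+\a')\leq C\L^{-1/9}(m+s^2)+C\sqrt m .
\]
\end{Proposition}

\begin{proof}
Put $L:=\L^{2/9}$ and $D:=B(y,Ls)$. We may assume that $L\geq8$, since otherwise the trivial bound $2m$ from Lemma~\ref{le:contraction}(iii) suffices.

We first hold back $\a$ and $\a'$ and let the water settle, forming the set $W:=\cS(\z)$. Every $z\in D$ has at least $\L s^2$ particles of $\z$ within distance $(L+1)s$. By Lemma~\ref{le:cover},
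\[
\bbE|D\setminus W|\leq C(Ls)^2\,\frac{L^2}{\L}=C\L^{-1/9}s^2 .
\]
By Lemma~\ref{le:contraction}(i) and (iii), we may fill the remaining holes of $D$ in both systems at a total cost of $2\bbE|D\setminus W|$. So it is enough to prove that, for every fixed finite set $W'\supseteq D$,
\begin{equation}\label{eq:underwater}
\cW(W'+\a,W'+\a')\leq CmL^{-1/2}+C\sqrt m .
\end{equation}
From now on we only topple particles of $\a$ and $\a'$, and their descendants, at sites of $D$. All these topplings are legal.

To deal with parity, topple once each particle of $\a$ or $\a'$ that sits at a site with $x_1+x_2$ odd. We obtain configurations $\b$ and $\b'$ supported on the even sites of $B(y,s+1)$. Their sizes have mean $m$ and variance at most $\s^2m$. Match their particles in pairs, as far as possible. The expected number of pairs is at most $m$, and the expected number of unmatched particles is at most $2\s\sqrt m$.

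Next we couple two simple random walks started from even sites of $B(y,s+1)$. The coordinates $x_1+x_2$ and $x_1-x_2$ of a simple random walk are independent one-dimensional simple random walks. In each coordinate the two walks differ by an even number. We let them make opposite steps in that coordinate until they agree, and equal steps afterwards. The probability that the walks have not met by time $Ls^2$ is at most $CL^{-1/2}$. By Doob's inequality, the probability that one of them leaves $D$ before that time is at most $C/L$. Hence one of the walks leaves $D$ before they meet with probability at most $CL^{-1/2}$.

Now release the pairs. A pair is \emph{stopped} if its two members are at the same site, or if one of them is outside $D$. The members of any other pair are toppled together. They receive the same $\nu$-distributed number of children, the $i$-th children form a new pair, and each new pair independently makes one step of the above coupling. This ends after finitely many steps, because the tree of pairs is a critical Galton--Watson tree. In each of the two systems it is a legal procedure.

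Since the mean number of children is $1$, the expected number of stopped pairs with distinct members that descend from a given pair equals the probability that one of the coupled walks leaves $D$ before they meet. The two final configurations differ only by the members of such pairs and by the unmatched particles. Lemma~\ref{le:contraction}(iii) now gives \eqref{eq:underwater}.
\end{proof}

\section{The flooding algorithm on the lattice}\label{sec:algo}

For random elements $Y,Y'$ of $\cX$, or for their laws, let
\[
\dist(Y,Y'):=\inf\bbE\big[\min\{1,\l(Y\sd Y')\}\big],
\]
the infimum being over all couplings. This is a complete metric on the probability measures on $\cX$, and it metrises convergence in law \cite[Theorems 6.9 and 6.18]{Villani}. Clearly
\begin{equation}\label{eq:dW}
\dist\big([\cS(\eta)]_N,[\cS(\eta')]_N\big)\leq N^{-2}\,\cW(\eta,\eta').
\end{equation}

\begin{Proposition}\label{pr:main}
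Let $k\geq6$, $[B_N]_N\to A$ and $n_N/N^2\to t$. Then
\[
\limsup_{N\to\infty}\dist\Big(\big[\cS(B_N+n_N\d_0)\big]_N,\ \Phi_k(A,t)\Big)\leq\l(A\sd V_0)+C(1+t)k^{-1/9}.
\]
The same holds if the grids and the box in Definition~\ref{def:algo} are replaced by their images under an orthogonal map.
\end{Proposition}

The proof takes up the rest of this section. Nothing in it uses the orientation of the grids. We keep $k$ fixed, and we allow the terms $O(\cdot)$ and $o(1)$ to depend on $k$.

\subsection{The lattice algorithm}
Its state consists of a level $j$, a polygon $V$, and a configuration $\eta$ of \emph{active} particles outside $V^N$. We start from $j=1$, $V=V_0$ and $\eta=X^N_{V_0}(n_N\d_0)$. The steps are those of Definition~\ref{def:algo} with $\xi:=\langle\eta\rangle_N$, except that the active mass in case (ii) is updated as follows. Each active particle, at $x$ say, is removed independently with probability $\rho(x/N)\leq1/k$. If $\a$ is the configuration of removed particles, then $\eta$ is replaced by $X^N_{V\cup Q}(\eta-\a)$.

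Let $V_j$ and $\eta_j$ be the polygon and the active particles at the end of level $j$, and write $V_*,\eta_*$ for their final values. Given the past and the choice of $Q$, the number $|\a|$ has mean $N^2\l(Q)$ and variance at most $N^2\l(Q)$. Together with \eqref{eq:mean}, this shows that $N^2\l(V)+|\eta|$ is a martingale. The number of steps is bounded, so
\begin{equation}\label{eq:budget}
\bbE\,\l(V_*\setminus V_0)\leq n_N/N^2=t+o(1).
\end{equation}

\begin{Lemma}\label{le:algoconv}
As $N\to\infty$, the polygon $V_*$ converges in law to $\Phi_k(A,t)$.
\end{Lemma}

\begin{proof}
The initial states converge in law by Lemma~\ref{le:exit}. Consider one step from deterministic states $(j,V,\eta_N)$ such that $\langle\eta_N\rangle_N\to\xi$ weakly. All these measures are supported within distance $1$ of the box. Almost surely $\Theta$ differs from each of the finitely many numbers $\xi(\chi_Q)/\l(Q)$. Hence for large $N$ the ready squares are the same for $\langle\eta_N\rangle_N$ and for $\xi$. In case (ii), the integral of a bounded continuous function against $\langle\a\rangle_N$ has variance $O(N^{-2})$, so $\langle\eta_N-\a\rangle_N\to(1-\rho)\xi$ in probability. By Lemma~\ref{le:exit}, the next state converges in law to the next state of the continuum algorithm.

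By induction and Skorokhod's representation theorem, the state after any fixed number of steps converges in law. As the number of steps is bounded, this proves the lemma.
\end{proof}

\subsection{The cost of flooding}
To the state $(j,V,\eta)$ we associate the configuration $V^N+\eta$.

\begin{Lemma}\label{le:cost}
We have
\[
\cW\big(V_0^N+n_N\d_0,\ V_*^N+\eta_*\big)\leq Ck^{-1/9}n_N+O(N).
\]
\end{Lemma}

\begin{proof}
Running active particles until they leave the flooded polygon is a legal procedure, and so it costs nothing. The only other operation occurs when a $j$-square $Q$ is flooded. Condition on the past and on the choice of $Q$, and put
\[
\z:=V^N+\eta-\a,\qquad\a':=(V\cup Q)^N\setminus V^N .
\]
The operation replaces $\z+\a$ by $\z+\a'$. Both $\a$ and $\a'$ are supported in $B(Ny_Q,s)$, where $s:=2\e_jN$. Moreover
\[
|\a'|=\e_j^2N^2+O(N),\qquad\bbE\big||\a|-\e_j^2N^2\big|=O(N).
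\]

Since $Q$ is ready, $\eta$ has more than $k\e_j^2N^2$ particles in $B(Ny_Q,s)$. So if $|\a|\leq2\e_j^2N^2$, then $\z$ has at least $\frac{k-2}{4}s^2$ particles there. In this case we delete particles from the larger of $\a,\a'$ until the two have the same size, which by Lemma~\ref{le:contraction}(iii) has expected cost $O(N)$. We then apply Proposition~\ref{pr:water} with $\L=(k-2)/4$. If $|\a|>2\e_j^2N^2$ we use the bound $|\a|+|\a'|$, whose expectation on this event is $O(N)$. In all, the expected cost of flooding $Q$ is at most
\[
Ck^{-1/9}N^2\l(Q)+O(N).
\]
The flooded squares have disjoint interiors, and the number of steps is bounded. Summing over the steps and using \eqref{eq:budget} gives the result.
\end{proof}

\subsection{The mass left over}
Let $Z_j$ be $N^{-2}$ times the number of particles of $\eta_j$ at sites $x$ with $x/N$ in the open box, and write $Z_*:=Z_{k^2}$.

\begin{Lemma}\label{le:leftover}
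We have
\[
\bbE Z_*\leq\frac{16t}{k}+32k^32^{-k}+o(1),\qquad
\bbP\big(|\eta_*|\neq N^2Z_*\big)\leq\frac{Ct}{k^2}+o(1).
\]
\end{Lemma}

\begin{proof}
The active particles can be realised as individuals of $n_N$ independent free BRWs from the origin, since removing a particle only discards its descendants. A particle outside the rescaled open box is at distance at least $kN$ from the origin. So the second bound follows from Lemma~\ref{le:arm}.

For the first bound, take $N>1/\e_{k^2}$ and consider the end of level $j\geq1$. No square is ready, so each $j$-square $Q\not\subseteq V_j$ satisfies
\[
\langle\eta_j\rangle_N(Q)\leq\langle\eta_j\rangle_N(\chi_Q)\leq2k\,\l(Q).
\]
The rescaled position of a particle counted by $Z_j$ is not in the interior of $V_j$, so it lies in such a square $Q$. This position is either the origin or within distance $1/N<\e_j$ of $V_j$. Hence $Q$ contains the origin or touches $V_j$. It follows that $Q$ touches a square flooded during level $j$, or else it touches the boundary of a $(j-1)$-square.

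The squares of the first kind have total area at most $8\l(V_j\setminus V_{j-1})$. Those of the second kind have total area at most $4k^2\cdot4\e_j/\e_{j-1}=16k^22^{-k}$. Therefore
\begin{equation}\label{eq:Zj}
Z_j\leq16k\,\l(V_j\setminus V_{j-1})+32k^32^{-k}.
\end{equation}
Particles outside the open box never move again. So, by \eqref{eq:mean}, the number of active particles inside it is a supermartingale, and $\bbE Z_*\leq\bbE Z_j$ for every $j$. Take expectations in \eqref{eq:Zj}, average over $j=1,\dots,k^2$, and use \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
We have $N^{-2}|B_N\sd V_0^N|\to\l(A\sd V_0)$. By Lemma~\ref{le:contraction}(iii), Lemma~\ref{le:cost} and \eqref{eq:dW},
\[
\dist\Big(\big[\cS(B_N+n_N\d_0)\big]_N,\big[\cS(V_*^N+\eta_*)\big]_N\Big)\leq\l(A\sd V_0)+Ctk^{-1/9}+o(1).
\]
By Lemma~\ref{le:contraction}(ii), the set $\cS(V_*^N+\eta_*)$ contains $V_*^N$, and the conditional expectation of the number of its other sites is at most $|\eta_*|$. Also $\l([V_*^N]_N\sd V_*)=O(1/N)$. Thus
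\[
\dist\Big(\big[\cS(V_*^N+\eta_*)\big]_N,V_*\Big)\leq\bbE Z_*+\bbP\big(|\eta_*|\neq N^2Z_*\big)+o(1).
\]
We conclude by Lemmas~\ref{le:leftover} and~\ref{le:algoconv}.
\end{proof}

\section{The scaling limit}\label{sec:limit}

\begin{proof}[Proof of Theorems~\ref{th:kernel} and~\ref{th:limit}]
Fix $A$ and $t$. Choose $B_N$ and $n_N$ as in Theorem~\ref{th:kernel}, which is always possible, and let $Y_N$ be the left hand side of \eqref{eq:kernel}. The polygon $V_0$ minimises $\l(A\sd V)$ among unions $V$ of $0$-squares, so $\l(A\sd V_0)\to0$ as $k\to\infty$. By Proposition~\ref{pr:main} there are numbers $e_k\to0$ such that
\[
\limsup_{N\to\infty}\dist\big(Y_N,\Phi_k(A,t)\big)\leq e_k .
\]
Hence $\dist(\Phi_k(A,t),\Phi_l(A,t))\leq e_k+e_l$. By completeness, the laws of $\Phi_k(A,t)$ converge to a limit $K_t(A,\cdot)$, and the last display shows that $Y_N$ converges in law to the same limit. This proves \eqref{eq:kernel}. The algorithm involves $\nu$ only through $\s^2$, so the same is true of $K_t$. By \eqref{eq:dW} and Lemma~\ref{le:contraction}(iii),
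\begin{equation}\label{eq:lipschitz}
\dist\big(K_t(A,\cdot),K_t(A',\cdot)\big)\leq\l(A\sd A'),
\end{equation}
which gives the continuity in $A$.

The convergence \eqref{eq:kernel} holds along arbitrary convergent sequences of initial sets. We may therefore iterate it, using Lemma~\ref{le:contraction}(i) and Skorokhod's representation theorem. This gives $K_{s+t}=K_sK_t$. It also shows that the finite-dimensional distributions of $A_N$ converge to those of the Markov process with semigroup $(K_t)$ started from $\emptyset$.

By Lemma~\ref{le:contraction}(ii), for all $t,h\geq0$,
\[
\bbE\big[\l\big(A_N(t+h)\sd A_N(t)\big)\ \big|\ A_N(s),\,s\leq t\big]\leq h+N^{-2}.
\]
Together with tightness at each fixed time, this gives tightness in $D([0,\infty),\cX)$ by the criterion of \cite[Theorem 3.8.6 and Remark 3.8.7]{EK}. So $A_N$ converges in law to a c\`adl\`ag Markov process $\cA$ with semigroup $(K_t)$. It is increasing because each $A_N$ is. Self-similarity follows from the identity $A_N(ct)=\sqrt c\,A_{\sqrt cN}(t)$.

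Finally, let $U$ be an orthogonal map. The law of Brownian motion is invariant under $U$, and the cutoff functions are radial. So the algorithm with its grids and box transformed by $U$, applied to $(UA,t)$, returns a set with the law of $U\Phi_k(A,t)$. Apply the last sentence of Proposition~\ref{pr:main} to lattice sets approximating $UA$, and let $k\to\infty$. We find that $K_t(UA,\cdot)$ is the image of $K_t(A,\cdot)$ under $U$. Hence $U\cA$ and $\cA$ have the same law.
\end{proof}

\begin{Remark}
The continuum dynamics forgets its initial set. Indeed, changing $N$ in \eqref{eq:kernel} shows that if $Y$ has law $K_t(A,\cdot)$, then $Y/\sqrt t$ has law $K_1(A/\sqrt t,\cdot)$. So \eqref{eq:lipschitz} gives $\dist(Y/\sqrt t,\cA(1))\leq\l(A)/t$.
\end{Remark}

\section{Clusters have no thin parts}\label{sec:thin}

In this section we prove Theorem~\ref{th:hausdorff}. Fix $t>0$ and write $n:=\lfloor tN^2\rfloor$. Both lemmas below freeze the particles entering a disc. If there are few of them they are likely to die out, and if there are many they cover some area.

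\begin{Lemma}\label{le:thin}
For all $y\in\bbR^2$ and $r>0$,
\[
\lim_{\kappa\to0}\ \limsup_{N\to\infty}\ \bbP\Big(A_N(t)\cap\mathbb D(y,r)\neq\emptyset,\ \ \l\big(A_N(t)\cap\mathbb D(y,4r)\big)\leq\kappa\Big)=0 .
\]
\end{Lemma}

\begin{proof}
Fix $\theta\in(0,t)$ and $s\in(0,r)$, and take $N$ large. Let $B:=B(Ny,2rN)$. Stabilise $n\d_0$ in the complement of $B$, and let $m$ be the number of particles frozen in $B$. Either $0\in B$ and all $n$ particles are at the origin, or the frozen particles all lie on the inner boundary of $B$.

If $m<\theta N^2$ we are in the second case. For $A_N(t)$ to meet $\mathbb D(y,r)$, a descendant of a frozen particle must then travel a distance $rN/2$. By Lemma~\ref{le:contraction}(iv) and Lemma~\ref{le:arm}, this has conditional probability at most $C\theta/r^2$.

Suppose that $m\geq\theta N^2$. In both cases the frozen particles are covered by at most $Cr/s$ discs of radius $sN$ centred in $B$. One of these discs contains at least $c\theta sN^2/r$ particles. By Lemma~\ref{le:cover}, each site of this disc is missing from $A(n)$ with conditional probability at most $Csr/\theta$. So, by Markov's inequality, at least half of its sites are occupied except with probability $Csr/\theta$. When this happens $\l(A_N(t)\cap\mathbb D(y,4r))>s^2$.

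For $\kappa\leq s^2$ the upper limit in the statement is thus at most $C\theta/r^2+Csr/\theta$. Choose first $\theta$ and then $s$ small.
\end{proof}

\begin{Lemma}\label{le:boundary}
For each $\d>0$ there is an integer $I$ such that, for every $y\in\bbR^2\setminus\{0\}$,
\[
\limsup_{N\to\infty}\ \bbP\Big(y\notin A_N(t),\ \ A_N(t)\cap\mathbb D\big(y,2^{-I-1}\|y\|\big)\neq\emptyset\Big)\leq\d .
\]
\end{Lemma}

\begin{proof}
Let $z$ be a site with $y\in[\{z\}]_N$, and put $s_i:=2^{-i}\|y\|N$. For $i=1,\dots,I+1$ in turn, stabilise in the complement of $B(z,s_i)$. Let $m_i$ be the number of particles in $B(z,s_i)$ after this has been done. For large $N$ these particles lie on the inner boundary of that disc. If $m_i=0$, then $A(n)$ misses $B(z,s_i)$ and all later $m_j$ vanish.

Fix $\L>0$. Suppose that $0<m_i\leq\L s_i^2$. By Lemma~\ref{le:contraction}(iv) and Lemma~\ref{le:arm}, the conditional probability that $m_{i+1}=0$ is at least $(1-C/s_i^2)^{\L s_i^2}\geq e^{-C'\L}$. The events $\{m_i>0,\,m_{i+1}=0\}$ are disjoint, so
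\[
\sum_{i=1}^I\bbP\big(0<m_i\leq\L s_i^2\big)\leq e^{C'\L}.
\]
Choose $i\leq I$ for which the summand is at most $e^{C'\L}/I$. If $m_i>\L s_i^2$, then by Lemma~\ref{le:cover} the conditional probability that $z\notin A(n)$ is at most $C/\L$.

For large $N$, the event in the statement implies that $z\notin A(n)$ and $m_i>0$. Its probability is therefore at most $e^{C'\L}/I+C/\L$. Choose first $\L$ and then $I$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hausdorff}]
Take any sequence $N\to\infty$. By \eqref{eq:kernel} and Skorokhod's representation theorem, we may assume that $A_N(t)\to\cA(t)$ in $\cX$ almost surely. Write $\Gamma:=\Gamma(t)$.

By Lemma~\ref{le:contraction}(iv) and Lemma~\ref{le:arm},
\begin{equation}\label{eq:radius}
\limsup_{N\to\infty}\bbP\big(A_N(t)\not\subseteq\mathbb D(0,R)\big)\leq Ct/R^2,
\end{equation}
so $\Gamma$ is almost surely compact. By Lemma~\ref{le:cover} we have $\bbE\,\l(\mathbb D(0,r)\setminus\cA(t))\leq Cr^4/t$. Hence $\bbP(\l(\cA(t))=0)\leq Cr^2/t$ for every $r>0$, and the area is almost surely positive.

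We show that the Hausdorff distance between $A_N(t)$ and $\Gamma$ tends to $0$ in probability. Fix $r>0$, and cover $\Gamma$ by finitely many discs of radius $r$ centred in $\Gamma$. Each of them meets $\cA(t)$ in positive area, so it meets $A_N(t)$ for large $N$. Thus $\Gamma$ eventually lies within distance $2r$ of $A_N(t)$.

Conversely, cover $\mathbb D(0,R)$ by finitely many fixed discs $\mathbb D(y_i,r)$. By \eqref{eq:radius} and Lemma~\ref{le:thin}, we can choose $R$ and then $\kappa>0$ so that, for large $N$, the following hold with probability as close to $1$ as we wish:
\begin{itemize}
\item[(a)] $A_N(t)\subseteq\mathbb D(0,R)$;
\item[(b)] $\l(A_N(t)\cap\mathbb D(y_i,4r))>\kappa$ whenever $A_N(t)$ meets $\mathbb D(y_i,r)$;
\item[(c)] $\l(A_N(t)\sd\cA(t))<\kappa$.
\end{itemize}
By (b) and (c), if $A_N(t)$ meets $\mathbb D(y_i,r)$ then $\Gamma$ meets $\mathbb D(y_i,4r)$. So $A_N(t)$ lies within distance $5r$ of $\Gamma$. This proves the joint convergence. The sets $A_N(t)$ are compact and connected and they contain the origin, and these properties pass to Hausdorff limits.

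The set $\cA(t)\setminus\Gamma$ is null by the definition of $\Gamma$. Let $\d$ and $I$ be as in Lemma~\ref{le:boundary}, and let $y\neq0$ be a point of $\Gamma\setminus\cA(t)$. Then either $y\in A_N(t)\setminus\cA(t)$, or the event of that lemma occurs, or $y\in\Gamma$ while $A_N(t)$ misses $\mathbb D(y,2^{-I-1}\|y\|)$. The last possibility fails for all large $N$. Integrating over $y\in\mathbb D(0,R)$, taking expectations and letting $N\to\infty$, we obtain
\[
\bbE\,\l\big((\Gamma\setminus\cA(t))\cap\mathbb D(0,R)\big)\leq\pi R^2\d .
\]
As $\d$ and $R$ are arbitrary, $\Gamma\setminus\cA(t)$ is null.
\end{proof}

\section{There is no limit shape}\label{sec:noshape}

Let $H:=\{y\in\bbR^2:y_1\geq-1\}$, and let $\overline{\mathbb D}$ be the closed unit disc.

\begin{Proposition}\label{pr:halfplane}
For all $t>0$,
\[
\bbP\big(\Gamma(t)\subseteq H\big)\geq e^{-3t/\s^2},\qquad
\bbP\big(\Gamma(t)\subseteq\overline{\mathbb D}\big)\leq Ce^{-3.2\,t/\s^2}.
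\]
\end{Proposition}

\begin{proof}
Let $n:=\lfloor tN^2\rfloor$. By Lemma~\ref{le:contraction}(iv), we have $A_N(t)\subseteq H$ with probability at least $(1-p(\lfloor N\rfloor))^n$. The subsets of $H$ form a closed subset of $\cX$, so the first bound follows from Lemma~\ref{le:arm}.

For the second bound we use a multiplicative supermartingale, as is customary for branching processes. Put $a:=1.05$, $b:=1.1$, $\gamma:=3.9/\s^2$ and
\[
w(y):=\frac{\gamma b^2}{(b^2-\|y\|^2)^2},\qquad\|y\|<b .
\]
Then $w(0)>3.2/\s^2$, and
\begin{equation}\label{eq:subsolution}
\frac14\nabla^2w=\frac{\gamma b^2(2b^2+4\|y\|^2)}{(b^2-\|y\|^2)^4}\geq\frac2\gamma\,w^2>\frac{\s^2}{2}\,w^2 .
\end{equation}
Let $B:=B(0,aN)$, and define $\varphi(x):=1-N^{-2}w(x/N)$ on $B$ and its neighbours. When $x\in B$ topples, the product of $\varphi$ over the children has mean $1-g(1-P\varphi(x))$. By \eqref{eq:psi} and Taylor's formula, this equals
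\[
P\varphi(x)+\psi\big(1-P\varphi(x)\big)=\varphi(x)-N^{-4}\Big(\frac14\nabla^2w(x/N)-\frac{\s^2}{2}w(x/N)^2+o(1)\Big),
\]
uniformly over $x\in B$. By \eqref{eq:subsolution}, it is at most $\varphi(x)$ for large $N$. So, while we stabilise $n\d_0$ in $B$, the product of $\varphi$ over all particles is a positive supermartingale. If $A(n)\subseteq B$, its final value is at least $\prod_{x\in B}\varphi(x)$. Hence
\[
\bbP\big(A(n)\subseteq B\big)\leq\frac{\varphi(0)^n}{\prod_{x\in B}\varphi(x)}\longrightarrow\exp\Big(-tw(0)+\int_{\mathbb D(0,a)}w\Big).
\]
The compact subsets of $\mathbb D(0,a)$ form an open set for the Hausdorff metric. By Theorem~\ref{th:hausdorff}, the right hand side therefore bounds $\bbP(\Gamma(t)\subseteq\overline{\mathbb D})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noshape}]
For large $t$, Proposition~\ref{pr:halfplane} shows that with positive probability $\Gamma(t)$ is contained in $H$ but not in $\overline{\mathbb D}$. Such a set is not invariant under rotations. By self-similarity, $\Gamma(1)$ fails to be invariant with positive probability. The same then holds for $\cA(1)$ as an element of $\cX$.

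Next, let $O\subseteq\cX$ be open with $q:=\bbP(\cA(1)\in O)>0$, and put $n_i:=2^{i^2}$. By Lemma~\ref{le:contraction}(ii) we have $\bbE\sum_i|A(n_i)|/n_{i+1}<\infty$. So almost surely $[A(n_i)]_{\sqrt{n_{i+1}}}\to\emptyset$ in $\cX$. Apply \eqref{eq:kernel} along $N=\sqrt{n_{i+1}}$, with initial set $A(n_i)$ and with $n_{i+1}-n_i$ added particles. This gives
\[
\liminf_{i\to\infty}\ \bbP\Big([A(n_{i+1})]_{\sqrt{n_{i+1}}}\in O\ \Big|\ A(n),\,n\leq n_i\Big)\geq q\qquad\text{almost surely}.
\]
By L\'evy's conditional Borel--Cantelli lemma, $[A(n)]_{\sqrt n}\in O$ infinitely often, almost surely. Letting $O$ run through a countable base of $\cX$ proves the statement on limit points.

By the first paragraph, the support of the law of $\cA(1)$ contains a set $F$ of positive area such that $UF\neq F$ in $\cX$ for some rotation $U$. By Theorem~\ref{th:limit}, the support also contains $UF$. Rescaling to unit area is continuous on sets of positive area. Hence the clusters of unit area almost surely have the two distinct limit points $F/\sqrt{\l(F)}$ and $UF/\sqrt{\l(F)}$.

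Finally, suppose that they converge in probability to a deterministic set $F_0$. Then $\cA(1)=\sqrt{\l(\cA(1))}\,F_0$ almost surely. The law of $\cA(1)$ is invariant under rotations, so $F_0$ is invariant under rotations, and hence so is $\cA(1)$, almost surely. This contradicts the first paragraph.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{le:arm}}\label{app:arm}

On functions of the first coordinate, $P$ acts by
\[
Pw(\ell)=\tfrac14w(\ell-1)+\tfrac12w(\ell)+\tfrac14w(\ell+1).
\]
Conditioning on the first generation shows that $p$ is the increasing limit of the iteration $w\mapsto g(Pw)$ on $\{\ell\geq1\}$, started from $0$, with boundary value $1$ on $\{\ell\leq0\}$. Since $g$ is increasing, $p\leq w$ for every $w:\bbZ\to[0,1]$ that equals $1$ on $\{\ell\leq0\}$ and satisfies $g(Pw)\leq w$ on $\{\ell\geq1\}$.

Fix $\b>3/\s^2$. For $\ell\geq1$ put
\[
\phi(\ell):=\b\ell^{-2}+b\,\ell^{-3},\qquad w(\ell):=\min\{1,\phi(\ell)\},
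\]
where $b$ is a large constant. The required inequality is trivial if $\phi(\ell)\geq1$. Otherwise $\ell\geq b^{1/3}$ is large. As $g$ is increasing and $1$-Lipschitz, and $\phi$ is convex, we have $g(Pw)\leq g(\phi)+P\phi-\phi$ at $\ell$. So it suffices to check that $P\phi-\phi\leq\psi(\phi)$ there. By Taylor's formula, uniformly in $b$,
\[
(P\phi-\phi)(\ell)=\frac32\big(\b\ell^{-4}+2b\ell^{-5}\big)\big(1+O(\ell^{-2})\big)\leq\min\Big\{\frac{3}{2\b}\phi(\ell)^2\big(1+O(\ell^{-2})\big),\ \frac{C}{\ell^2}\Big\}.
\]
Since $3/(2\b)<\s^2/2$, there is $s_1>0$, independent of $b$, such that the first term in the minimum is at most $\psi(\phi(\ell))$ whenever $\phi(\ell)\leq s_1$ and $b$ is large. If $\phi(\ell)>s_1$, the second term is at most $Cb^{-2/3}\leq\psi(s_1)\leq\psi(\phi(\ell))$ for large $b$.

Thus $p\leq w$, and $\limsup\ell^2p(\ell)\leq\b$. The last statement of the lemma follows by a union bound over the four coordinate directions. \qed

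\section{Proof of Lemma~\ref{le:exit}}\label{app:exit}

Fix a bounded continuous $f\geq0$, let $v:=v_f$ solve \eqref{eq:dynkin}, and put
\[
w_N(x):=N^2\Big(1-\bbE\exp\big(-\langle X_V^N(\d_x)\rangle_N(f)\big)\Big).
\]
We claim that
\begin{equation}\label{eq:uniform}
\sup_{x\in\bbZ^2}|w_N(x)-v(x/N)|\to0 .
\end{equation}
Given this, independence of the BRWs yields
\[
\bbE\exp\big(-\langle X_V^N(\eta_N)\rangle_N(f)\big)=\prod_x\big(1-N^{-2}w_N(x)\big)^{\eta_N(x)}\longrightarrow e^{-\xi(v)} .
\]
For random measures on a fixed compact set, convergence of Laplace functionals implies convergence in law \cite[Theorem 16.16]{Kallenberg}. So it remains to prove \eqref{eq:uniform}. All error terms below are uniform in $x$.

By \eqref{eq:mean} we have $0\leq w_N\leq\sup f$. Outside $V^N$ we have $w_N(x)=f(x/N)+O(N^{-2})$. On $V^N$, conditioning on the first generation gives $w_N=N^2g(N^{-2}Pw_N)$. In particular $Pw_N-w_N=O(N^{-2})$, and by \eqref{eq:psi}
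\begin{equation}\label{eq:wN}
N^2(Pw_N-w_N)=N^4\psi(N^{-2}Pw_N)=\frac{\s^2}{2}w_N^2+o(1)\qquad\text{on }V^N .
\end{equation}

Let $(S_i)$ be a simple random walk, let $\tau_N$ be its exit time from $V^N$, and define
\[
v_N(x):=\bbE_x\Big[f(S_{\tau_N}/N)-\frac{\s^2}{2N^2}\sum_{i<\tau_N}v(S_i/N)^2\Big].
\]
Every boundary point of $V$ belongs to a grid square whose interior is disjoint from $V$. So Brownian motion leaves $V$ immediately after it leaves the interior of $V$, and the exit time is almost surely a continuous functional of the path. The times $\tau_N/N^2$ have uniform exponential tails. By Donsker's theorem and \eqref{eq:dynkin}, it follows that $v_N(x_N)\to v(y)$ whenever $x_N/N\to y$. Since $v$ is continuous and $v_N(x)=v(x/N)$ outside $V^N$, we get $\sup_x|v_N(x)-v(x/N)|\to0$.

On $V^N$ we have $N^2(Pv_N-v_N)=\frac{\s^2}{2}v(\cdot/N)^2$. Subtracting this from \eqref{eq:wN}, we see that $e_N:=w_N-v_N$ satisfies
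\[
N^2(Pe_N-e_N)=\frac{\s^2}{2}\big(w_N+v(\cdot/N)\big)e_N+o(1)\quad\text{on }V^N,\qquad e_N=o(1)\quad\text{outside }V^N .
\]
The coefficient of $e_N$ is nonnegative. The maximum principle then gives
\[
|e_N(x)|\leq o(1)\big(1+N^{-2}\bbE_x\tau_N\big)=o(1),
\]
which proves \eqref{eq:uniform}. \qed

\end{document}
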